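\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\title{Exact Statistics of Non-deterministic Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sensitive decision point is a singularity of a differential equation
which many orbits reach in finite time. We determine the zero-noise limit
at such a point for the equations $\ddot x=\kappa\dot x^2/x+f(x,\dot x)$,
where $0<\kappa<1$ and $f$ is any Lipschitz function vanishing at the
origin. This class contains Dixon's system of tangent circles, for which
the law of the outgoing radius had been estimated heuristically. With
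isotropic white noise, and with $1/x$ read as a principal value, we prove
that the signed radii obey $r_{n+1}=-\Ca_n^2r_n$, where the $\Ca_n$ are
independent standard Cauchy variables. A second explicit law holds when the
noise in the velocity dominates, and the threshold between the two is found.
\end{abstract}

\maketitle

\paragraph*{Introduction}

An ordinary differential equation (ODE) which fails to be Lipschitz at a
point may have many solutions through that point, and arbitrarily weak
noise can then decide which of them is followed. Dixon~\cite{dixon93}
called this behavior {\em non-deterministic chaos}, and such a point a
{\em sensitive decision point} (SDP). He compared the motion to that of an
oscillator receiving random kicks. The oscillator which will matter here is
\begin{equation}\label{eq:osc}
\ddot u+\tfrac14u=0,\qquad
\dot u\mapsto\Theta_n\dot u\quad\text{at the $n$th zero of $u$},
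\end{equation}
where the $\Theta_n$ are independent and identically distributed. Its kicks
multiply the velocity instead of adding to it.

Dixon's example is a planar flow whose orbits are circles tangent at the
origin. He argued that under isotropic noise successive circles are
uncorrelated. By assuming that the orbit leaves a disk of radius $\delta$
at a uniformly distributed angle, he obtained
\begin{equation}\label{eq:dixonlaw}
P(r,\Delta r)\propto\arccos\frac{\delta}{2(r+\Delta r)}
-\arccos\frac{\delta}{2r}
\end{equation}
for the probability that the new radius lies in $[r,r+\Delta r]$. He later
remarked that a rigorous derivation would require stochastic
calculus~\cite{dixon94}. To our knowledge none has been given.

We give one here, for a class of equations containing his. For the circles
it leads to two conclusions, both of which revise the original picture:
\begin{enumerate}
\item The zero-noise limit is exactly the oscillator (\ref{eq:osc}), after
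a change of variables. The orbit therefore remembers its radius at the
SDP, and the logarithm of the radius performs a random walk.
\item For isotropic noise, $\Theta_n$ is the modulus of a standard Cauchy
variable. The resulting law has no adjustable parameter, and it differs
from Eq.~(\ref{eq:dixonlaw}) for every $\delta$.
\end{enumerate}

\paragraph*{Realization}

Fix $0<\kappa<1$ and a function $f$ with $f(0,0)=0$ and
$|f(x,y)-f(x',y')|\le k(|x-x'|+|y-y'|)$. We study
\begin{equation}\label{eq:ode}
\dot x=y,\qquad \dot y=\kappa\frac{y^2}{x}+f(x,y).
\end{equation}
Dixon's system is the case $\kappa=1/2$, $f=-x/2$. For $x\ne0$ set
\begin{equation}\label{eq:uv}
u=\sgn(x)\frac{|x|^{1-\kappa}}{1-\kappa},\qquad v=\frac{y}{|x|^\kappa}.
\end{equation}
Equations (\ref{eq:ode}) become
\begin{equation}\label{eq:uvode}
\dot u=v,\qquad \dot v=\hat f(u,v):=|x|^{-\kappa}f(x,v|x|^\kappa).
\end{equation}
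Here $\hat f$ is $k$-Lipschitz in $v$, and $|\hat f|\le k(|u|+|v|)$. The SDP
at $x=y=0$ has been opened into the line $u=0$, and $v$ labels the orbits
through it.

By Gronwall's inequality, $|u|+|v|$ can neither vanish nor blow up in finite
time. An orbit which reaches the SDP therefore does so with a finite, nonzero
value of $v$. Near such a point we may use $u$ as the independent variable.
The right-hand side of $dv/du=\hat f/v$ is bounded and Lipschitz in $v$, so
exactly one orbit leaves the SDP with each $v\neq0$, on the side
$\sgn u=\sgn v$. For the same reason, orbits, arrival times and arrival values
depend continuously on the initial point, up to and including the line $u=0$.
Finally, suppose that initially $uv\ge0$, $v\ne0$ and $|u|\le|v|$. Then
$|v_t-v_0|\le2k|v_0|te^{(1+k)t}$, so the orbit moves away from $u=0$ for
at least a time $t_1>0$ which depends only on $k$.

Given a nonzero random variable $\Theta$, we define the {\em kicked process}
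as follows. It obeys Eqs.~(\ref{eq:uvode}), and at each arrival at $u=0$ the
value of $v$ is multiplied by a new independent copy of $\Theta$. Arrivals
are at least $t_1$ apart, so the process is defined for all time. In the
variables $(x,y)$ its paths are continuous. For fixed multipliers they depend
continuously on the initial $(u,v)$, also as this point tends to the line
$u=0$ from the outgoing side.

We now add independent white noises. Noise in $x$ can carry the trajectory
across $x=0$ at points with $y\ne0$, where $1/x$ is not integrable, so this
term needs an interpretation. We use a cutoff which preserves its oddness.
Let $g$ be any odd Lipschitz function with $g(x)=1/x$ for $|x|\ge1$, and put
$g_\eta(x)=\eta^{-1}g(x/\eta)$. The noisy system is
\begin{equation}\label{eq:sde}
dx=y\,dt+\epsilon_1dW_1,\qquad
dy=\bigl[\kappa y^2g_\eta(x)+f(x,y)\bigr]dt+\epsilon_2dW_2,
\end{equation}
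where $W_1,W_2$ are independent Brownian motions,
$\epsilon_1,\epsilon_2\ge0$ and $\eta>0$. It has a unique solution up to a
possible explosion time.

Let $(\epsilon_1,\epsilon_2,\eta)\to0$ along a sequence, and write
\[
\xi_1=\epsilon_1^{2/(1+\kappa)},\qquad
N(a)=\epsilon_2^2\int_a^1x^{-3\kappa}dx .
\]
We distinguish three regimes, each with its own length $\xi>0$.
\begin{itemize}
\item[(P)] {\em Position noise dominates:} $\xi=\xi_1$, with
$\eta/\xi\to0$ and $N(\xi)\to0$.
\item[(V)] {\em Velocity noise dominates:} $\kappa>1/3$ and
$\xi=\epsilon_2^{2/(3\kappa-1)}$, with $\xi_1/\xi\to0$ and $\eta/\xi\to0$.
\item[(D)] {\em The cutoff dominates:} $\xi=\eta$, with $\xi_1/\xi\to0$ and
$N(\xi)\to0$.
\end{itemize}
Isotropic noise, $\epsilon_1=\epsilon_2$, satisfies $N(\xi_1)\to0$ for every
$\kappa$, and so falls under (P) whenever $\eta=o(\xi_1)$. No lower bound on
$\eta$ is imposed. In particular the cutoff may be removed before the noise,
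which amounts to reading $1/x$ as a principal value.

Let $\Ca$ be a standard Cauchy variable, and let $\Mc$ have the density
\begin{equation}\label{eq:mckean}
\frac{3}{2\pi}\,\frac{h^{3/2}}{1+h^3},\qquad h>0 .
\end{equation}

\head{Theorem.} {\em Start Eqs.~(\ref{eq:sde}) at a point with $x\ne0$, and
fix $T<\infty$. In each regime the probability of explosion before time $T$
tends to zero, and $(x,y)$ converges in law, in the uniform topology on
$[0,T]$, to the kicked process with}
\begin{equation}\label{eq:theta}
\Theta=|\Ca|^{2\kappa}\ \text{ in (P)},\qquad
\Theta=-\Mc\ \text{ in (V)},\qquad
\Theta=1\ \text{ in (D)}.
\end{equation}

The multiplier does not depend on $f$, on $g$ or on the incoming orbit. The
trajectory crosses to the other half-plane in (P) and (D), and returns to the
same half-plane in (V).

Zero-noise limits at singular points have been studied since the
one-dimensional work of Bafico and Baldi~\cite{bafico}. The division of the
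motion into a noisy inner stage and a nearly deterministic outer stage,
which we use below, is standard~\cite{delarue,pilipenko}. Drivas, Mailybaev
and Raibekas~\cite{drivas} proved that random regularizations of certain
homogeneous fields select a universal law after the singularity. Grotto and
Viviani~\cite{grotto} recently obtained explicit laws for the collapse of
three point vortices. These results do not cover Eqs.~(\ref{eq:ode}), whose
right-hand side is singular along a line and unbounded near the SDP.

Two ingredients of our answer have a longer history. The density
(\ref{eq:mckean}) is McKean's~\cite{mckean}, and the multiplicative random walk
it generates is familiar from the reflected Langevin process~\cite{jacob}.
Principal values of Brownian local times, and their hyperbolic laws, are due
to Biane and Yor~\cite{biane}, with extensions to L\'evy processes in
Refs.~\cite{fitz,bertoin}. Lemma~1 below is a variant of those laws, which we
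prove in the form needed. The new results are the reduction of
Eqs.~(\ref{eq:sde}) to these two solvable problems and the Theorem itself.

\paragraph*{Statistical Properties}

The Cauchy law comes from the product $xy$, whose equation contains no singular
term. Near the SDP, and in the clock $d\tau=y^2dt$, this product is
approximately a Brownian motion with constant drift, while
$d\log|y|\approx\kappa\,d\tau/(xy)$. We first compute the law of the resulting
principal value, and then justify the approximation.

For $\delta>0$ define
\[
Q_\delta(s)=\frac{s}{s^2+\delta^2},\qquad
J_\delta(s)=\frac12\int_0^s\log(z^2+\delta^2)\,dz,\qquad
m_\delta(s)=\log\Bigl(1+\frac{\delta^2}{s^2}\Bigr).
\]
Then $J_\delta''=Q_\delta$ and $J_\delta'(s)-\log|s|=\frac12m_\delta(s)$.
The integrals of $m_\delta$ and $m_\delta^2$ over the line are constant
multiples of $\delta$.

Let $Z$ be a Brownian motion with drift $\mu>0$, started at $-\ell<0$, and let
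$T_a$ be its hitting time of $a$. Its expected occupation density is at most
$1/\mu$. By It\^o's formula,
\[
A^\delta_\tau:=\int_0^\tau Q_\delta(Z)\,d\tau'
=2J_\delta(Z_\tau)-2J_\delta(Z_0)-2\int_0^\tau J_\delta'(Z)\,dZ .
\]
As $\delta\to0$, therefore, $A^\delta$ converges in probability, locally
uniformly in $\tau$, to a continuous process $A$. This is the principal value
of $\int d\tau/Z$. Put $\Lambda_\ell=\mu A_{T_\ell}$.

\head{Lemma 1.} {\em As $\ell\to\infty$, $\Lambda_\ell$ converges in law to
$\log\Ca^2$.}

\head{Proof.} Replacing $Z_\tau$ by $\mu Z_{\tau/\mu^2}$ reduces the claim to
$\mu=1$. Fix a real $\lambda$ and, using the principal branch, set
\[
F(z)=\int_0^\infty e^{-p}\,(1-2z/p)^{-i\lambda}\,dp,\qquad
z\in\mathbb{C}\setminus[0,\infty).
\]
This function is analytic, is bounded by $e^{\pi|\lambda|}$, and tends to $1$
as $z\to0$. For $z<0$ the substitution $p=-zq$ gives
$F=-z\int_0^\infty e^{zq}\psi(q)\,dq$, with $\psi=[q/(q+2)]^{i\lambda}$. Hence
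\begin{equation}\label{eq:F}
\tfrac12F''+F'+\frac{i\lambda}{z}F
=-\int_0^\infty\frac{d}{dq}\Bigl[\tfrac12q(q+2)e^{zq}\psi(q)\Bigr]dq=0 .
\end{equation}
By analytic continuation the equation holds on the whole slit plane.

For real $s$ let $F_\delta(s)=\frac12[F(s+i\delta)+F(s-i\delta)]$.
Equation~(\ref{eq:F}) gives
\[
\tfrac12F_\delta''+F_\delta'+i\lambda Q_\delta F_\delta
=-\frac{\lambda}{2}\,\frac{\delta}{s^2+\delta^2}
\bigl[F(s+i\delta)-F(s-i\delta)\bigr].
\]
Apply It\^o's formula to the bounded process
$F_\delta(Z)e^{i\lambda A^\delta}$, stop at $T_\ell$, and use the bound on the
occupation density. This yields
\[
\Bigl|F_\delta(\ell)\,\E e^{i\lambda A^\delta_{T_\ell}}-F_\delta(-\ell)\Bigr|
\le\frac{|\lambda|}{2}\int_{-\infty}^{\infty}
\frac{|F(\delta s+i\delta)-F(\delta s-i\delta)|}{1+s^2}\,ds .
\]
The right-hand side tends to zero with $\delta$, by dominated convergence. Thus
$F_0(\ell)\,\E e^{i\lambda\Lambda_\ell}=F_0(-\ell)$, where
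\[
F_0(s)=\lim_{\delta\to0}F_\delta(s)=\int_0^\infty e^{-p}\,|1-2s/p|^{-i\lambda}
\bigl[\mathbf 1_{p>2s}+\cosh(\pi\lambda)\mathbf 1_{p<2s}\bigr]dp .
\]
As $\ell\to\infty$,
\[
(2\ell)^{i\lambda}F_0(-\ell)\to\Gamma(1+i\lambda)\ne0,\qquad
(2\ell)^{i\lambda}F_0(\ell)\to\cosh(\pi\lambda)\,\Gamma(1+i\lambda).
\]
So $\E e^{i\lambda\Lambda_\ell}\to1/\cosh\pi\lambda=\E|\Ca|^{2i\lambda}$.
\done

From here on, limits are taken along a sequence of parameters in one of the
three regimes, and $C$ denotes constants which do not vary along it. The map
$(x,y)\mapsto(-x,-y)$ preserves our hypotheses, so statements proved for
$x>0$ also hold for $x<0$. A limit which holds for every convergent sequence
of starting points holds uniformly on compact sets of starting points. We use
this fact, with the strong Markov property, to join successive stages.

The next lemma shows that the noise has no effect while $|x|\gg\xi$.

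\head{Lemma 2.} {\em Let $a<x_0<c$, where $a/\xi\to\infty$ and $c\to0$, and
let $v_0\to v_*\ne0$. Let $\sigma$ be the exit time of $x$ from $(a,c)$. Then
$\sigma\to0$ and $\sup_{t\le\sigma}|v_t-v_*|\to0$ in probability. With
probability tending to one, the exit is at $a$ if $v_*<0$ and $x_0/c\to0$, and
at $c$ if $v_*>0$ and $a/x_0\to0$.}

\head{Proof.} In every regime we have $\eta<a$ eventually, $N(a)\to0$, and
$\zeta:=\epsilon_1^2a^{-1-\kappa}\to0$. Let $\sigma'$ be the smaller of
$\sigma$ and the first time at which $|v-v_*|\ge|v_*|/2$. For
$p\in\{0,2\kappa,2\}$, the process $\int_a^{x_t}z^{-p-\kappa}dz$ has drift
\[
x^{-p}\bigl[v-\tfrac12(p+\kappa)\epsilon_1^2x^{-1-\kappa}\bigr].
\]
Since $\zeta\to0$, before $\sigma'$ the bracket eventually has the sign of $v_*$
and modulus at least $|v_*|/4$. Optional stopping gives
\begin{equation}\label{eq:outer}
\E\int_0^{\sigma'}x^{-p}dt\le\frac{4}{|v_*|}\int_a^cz^{-p-\kappa}dz .
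\end{equation}
In particular $\E\sigma'\le Cc^{1-\kappa}$. Before $\sigma'$ we also have
\[
dv=\Bigl[\hat f+\tfrac12\kappa(1+\kappa)\epsilon_1^2\frac{v}{x^2}\Bigr]dt
-\kappa\epsilon_1\frac vx\,dW_1+\epsilon_2x^{-\kappa}dW_2 ,
\]
with $\hat f$ bounded. Equation~(\ref{eq:outer}) and Doob's inequality give
\[
\E\sup_{t\le\sigma'}|v_t-v_0|
\le C\bigl(c^{1-\kappa}+\zeta+\zeta^{1/2}+N(a)^{1/2}\bigr)\to0 .
\]
Hence $\sigma'=\sigma$ with probability tending to one.

If $v_*<0$, then $x$ is a positive supermartingale up to $\sigma'$, and
$\Prob(x_{\sigma'}=c)\le x_0/c$. If $v_*>0$, then $1/x$ has drift
$-x^{\kappa-2}(v-\epsilon_1^2x^{-1-\kappa})\le0$, and
$\Prob(x_{\sigma'}=a)\le a/x_0$. \done

For the inner stage put $x=\xi X$ and $y=\xi^\kappa Y$, and measure time in
units of $\xi^{1-\kappa}$. This leaves $v=Y/|X|^\kappa$ unchanged. With
rescaled Brownian motions, Eqs.~(\ref{eq:sde}) read
\begin{equation}\label{eq:inner}
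dX=Y\,dt+\alpha_1dW_1,\qquad
dY=\bigl[\kappa Y^2g_\nu(X)+\beta\bigr]dt+\alpha_2dW_2,
\end{equation}
where
\[
\alpha_1^2=\epsilon_1^2\xi^{-1-\kappa},\qquad
\alpha_2^2=\epsilon_2^2\xi^{1-3\kappa},\qquad
\nu=\eta/\xi,\qquad
|\beta|\le k\xi^{1-\kappa}(|X|+|Y|).
\]
Note that $\alpha_2^2\le CN(\xi)$. The triple $(\alpha_1,\alpha_2,\nu)$
therefore tends to $(1,0,0)$ in (P), to $(0,1,0)$ in (V), and to $(0,0,1)$ in
(D). The dominant entry is exactly $1$ in each case.

\head{Lemma 3.} {\em Fix $L>0$, and start Eqs.~(\ref{eq:inner}) at $X_0=L$
with $v_0\to-w<0$. There is a stopping time $\sigma$ such that
$\sigma+\sup_{t\le\sigma}(|X|+|Y|)$ is bounded in probability and
$(X_\sigma/L,v_\sigma)$ converges in law to}
\[
\bigl(-e^{-\kappa\Lambda_\ell/\mu},\,-we^{\kappa\Lambda_\ell}\bigr)
\ \text{ in (P)},\qquad
(1,\,w\Mc)\ \text{ in (V)},\qquad
(-1,\,-w)\ \text{ in (D)}.
\]
{\em Here $\mu=1+\kappa$ and $\ell=wL^{1+\kappa}$.}

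\head{Proof in regime (P).} Let $S=XY$, so that $S_0\to-\ell$, and let $\sigma$
be the first time at which $S=-S_0$. For a large $K$, let $\sigma_K$ be the
smaller of $\sigma$ and the first time at which $S\le-K$ or
$\bigl|\log|Y|\bigr|\ge K$. Before $\sigma_K$ we have
$e^{-K}\le -Y\le e^K$ and $|X|\le R:=Ke^K$. Constants may depend on $K$.

We begin with a standard occupation bound. For Borel $\psi\ge0$,
\begin{equation}\label{eq:occ}
\E\int_0^{\sigma_K}\psi(X)\,dt\le C\int_{-R}^R\psi(x)\,dx .
\end{equation}
It suffices to check this for continuous $\psi$. Define $\phi$ by
$\phi'(x)=2\int_{-R}^x\exp[2e^K(x-z)]\,\psi(z)\,dz$. Then $\phi(X)$ has drift
$\psi+(e^K+Y)\phi'\ge\psi$, and optional stopping gives Eq.~(\ref{eq:occ}).
In particular $\E\sigma_K\le C$.

Next, the product rule gives
\[
dS=\mu Y^2dt+Y\,dW_1+\kappa Y^2[Xg_\nu(X)-1]\,dt+X\beta\,dt+\alpha_2X\,dW_2 .
\]
Since $|xg_\nu(x)-1|\le C\mathbf 1_{|x|<\nu}$, Eq.~(\ref{eq:occ}) shows that the
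integrals of the last three terms tend to zero in probability, uniformly up to
$\sigma_K$. Let $\tau(t)=\int_0^tY^2dt'$. By the Dambis--Dubins--Schwarz
theorem, on an enlarged probability space there is a Brownian motion $B$ with
$\int_0^tY\,dW_1=B_{\tau(t)}$ for $t\le\sigma_K$. The process
$Z_\tau=-\ell+\mu\tau+B_\tau$ has the law considered in Lemma~1, and
\begin{equation}\label{eq:SZ}
\sup_{t\le\sigma_K}|S_t-Z_{\tau(t)}|\to0\quad\text{in probability}.
\end{equation}

We now show that a cutoff in $X$ and a cutoff in $S$ give the same principal
value. Fix $0<\delta\le1$ and take $\nu\le\delta$. Since $g$ is odd, there is a
function $G$ with $G''=g_\nu$, $G(0)=0$, and $G'(x)=\log|x|$ on both of the
half-lines $|x|\ge\nu$. Put $D(x)=G(x)-x\log|x|+x$. Then
\[
|D'(x)|\le\Bigl(C+\log\frac{\nu}{|x|}\Bigr)\mathbf 1_{|x|<\nu}\le Cm_\delta(x),
\qquad |D|\le C\nu,\qquad
\int_{-R}^R\frac{|D(x)|}{|x|}\,dx\le C\nu\Bigl(1+\log\frac R\nu\Bigr).
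\]
Define
\[
H(x,y)=yG(x)+xy\log|y|-J_\delta(xy)=yD(x)-\frac12\int_0^{xy}m_\delta(s)\,ds .
\]
The first expression shows that $H$ is twice continuously differentiable for
$y\neq0$, with
\[
H_{xx}=yg_\nu(x)-y^2Q_\delta(xy).
\]
The second expression gives bounds in the region $|x|\le R$,
$e^{-K}\le|y|\le e^K$. There $m_\delta(xy)\le Cm_\delta(x)$, and we always have
$|x|m_\delta(x)\le C\delta$ and $|g_\nu(x)|\le C/|x|$. Hence
\[
|H|+|H_y|\le C\delta,\qquad |H_x|\le Cm_\delta(x),\qquad
|H_{yy}|\le|x/y|\le C,\qquad
|g_\nu H_y|\le C\Bigl(\frac{|D(x)|}{|x|}+m_\delta(x)\Bigr).
\]
It\^o's formula reads
\[
\tfrac12H_{xx}\,dt=dH-H_x(Y\,dt+dW_1)
-H_y\bigl[(\kappa Y^2g_\nu+\beta)\,dt+\alpha_2dW_2\bigr]
-\tfrac12\alpha_2^2H_{yy}\,dt .
\]
We estimate each term on the right by Eq.~(\ref{eq:occ}) and Doob's inequality.
Since $m_\delta$ and $m_\delta^2$ have integrals of order $\delta$, and
$\nu\to0$,
\begin{equation}\label{eq:corr}
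\limsup\ \E\sup_{t\le\sigma_K}
\Bigl|\int_0^t\bigl[Yg_\nu(X)-Y^2Q_\delta(S)\bigr]dt'\Bigr|\le C\sqrt\delta .
\end{equation}

On the other hand,
\[
d\log|Y|=\kappa Yg_\nu(X)\,dt
+\Bigl(\frac\beta Y-\frac{\alpha_2^2}{2Y^2}\Bigr)dt+\frac{\alpha_2}{Y}\,dW_2,
\]
and the last two terms are negligible up to $\sigma_K$. For fixed $\delta$ the
function $Q_\delta$ is Lipschitz, and $\tau(\sigma_K)\le e^{2K}\sigma_K$ is
bounded in probability. So Eq.~(\ref{eq:SZ}) allows us to replace
$\int_0^tY^2Q_\delta(S)\,dt'$ by $A^\delta_{\tau(t)}$. Using
Eq.~(\ref{eq:corr}) and then letting $\delta\to0$, we obtain
\begin{equation}\label{eq:YA}
\sup_{t\le\sigma_K}\bigl|\log(Y_t/Y_0)-\kappa A_{\tau(t)}\bigr|\to0
\quad\text{in probability}.
\end{equation}

It remains to remove $K$. Let $\mathcal E_K$ be the event that $Z>1-K$ and
$|\log(wL^\kappa)+\kappa A|<K-1$ throughout $[0,T_{\ell+1}]$. Its probability
does not depend on the noise parameters, and tends to one as $K\to\infty$.
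Since $S\le-S_0$ before $\sigma_K$, Eq.~(\ref{eq:SZ}) gives
$\tau(\sigma_K)\le T_{\ell+o(1)}$. On $\mathcal E_K$, apart from an event of
vanishing probability, Eqs.~(\ref{eq:SZ}) and (\ref{eq:YA}) then force
$\sigma_K=\sigma$, and hence also $\tau(\sigma)\ge T_{\ell-o(1)}$. Almost surely
$a\mapsto T_a$ is continuous at $\ell$, and $A$ is continuous. Letting
$K\to\infty$, we obtain the asserted boundedness, and we find that
$\log(Y_\sigma/Y_0)$ converges in law to
$\kappa A_{T_\ell}=\kappa\Lambda_\ell/\mu$. The stated limit follows from
$S_\sigma=-S_0$, $X=S/Y$ and $v=-|Y|^{\mu}/|S|^\kappa$.

\head{Proof in regime (V).} On $X>0$ the limit of Eqs.~(\ref{eq:inner}) is
\[
dX=Y\,dt,\qquad dY=\kappa\frac{Y^2}{X}\,dt+dW_2 .
\]
Put $U=X^{1-3\kappa}/(3\kappa-1)$. Then
\[
dv=X^{-\kappa}dW_2,\qquad dU=-vX^{-2\kappa}dt .
\]
In the clock $d\tau=X^{-2\kappa}dt$, therefore, $v$ is a Brownian motion started
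at $-w$, and $U=U_0-\int v\,d\tau$. McKean's theorem~\cite{mckean} states that
for such a Brownian motion $\int_0^\tau v\,d\tau'$ almost surely has a first
positive zero, and that at this zero $v/w$ has the density (\ref{eq:mckean}).
Until then $U$ is bounded and at least $U_0$. So the limiting solution stays in
a compact subset of $\{X>0\}$, and returns to $X=L$ in finite time with
$v=w\Mc>0$.

Let $\sigma$ be the first time at which $X\ge L$ and $Y\ge0$. For the limiting
solution this is the return time, and the path enters the interior of this
quadrant immediately afterward. The noise is additive, and the drifts converge
locally uniformly on $\{X>0\}$ to a locally Lipschitz limit. Driving all the
equations by the same Brownian motions, we obtain from Gronwall's inequality
that the paths converge uniformly until slightly after the return time. Hence
$\sigma$ and $(X_\sigma,v_\sigma)$ converge as well.

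\head{Proof in regime (D).} The limit is the ODE $\dot X=Y$,
$\dot Y=\kappa Y^2g(X)$, along which $Y=Y_0\exp(\kappa\int_L^Xg)$. Since $g$ is
odd, its solution crosses $X=-L$ with $Y=Y_0<0$. Take for $\sigma$ the hitting
time of $X=-L$, and apply Gronwall's inequality as before. \done

We return to the original variables and assemble one complete passage.

\head{Lemma 4.} {\em Let $d\to0$ with $d/\xi\to\infty$. Start
Eqs.~(\ref{eq:sde}) with $|x_0|=d$, $x_0v_0<0$ and $v_0\to v_*\ne0$. There is a
stopping time $\rho$ such that $\rho+\sup_{t\le\rho}(|x|+|y|)\to0$ in
probability, $\Prob(|x_\rho|=d,\ x_\rho v_\rho>0)\to1$, and $v_\rho$ converges
in law to $\Theta v_*$, with $\Theta$ given by Eq.~(\ref{eq:theta}).}

\head{Proof.} We may assume $x_0=d$ and $v_*=-w<0$. For fixed $L$, Lemma~3 holds
uniformly for initial values of $v$ in $[-2w,-w/2]$. In the original units, the
duration and size of the inner stage then tend to zero. By a diagonal argument
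we can let $L\to\infty$ so slowly that these uniform errors still tend to zero
and $L\xi/d\to0$.

By Lemma~2 with $a=L\xi$ and $c=\sqrt d$, the process reaches $x=L\xi$ with
$v\to-w$ in probability. By Lemmas~3 and~1, it ends the inner stage with $v$
converging in law to $\Theta v_*$. At that time $xv>0$ with probability tending
to one, and $\log(|x|/L\xi)$ is bounded in probability. Lemma~2 with
$a=\sqrt L\,\xi$ and $c=d$ then carries it to $|x|=d$, with a change in $v$ which
tends to zero in probability. Both outer stages have vanishing duration, and
during them $|x|\le\sqrt d$ and $|y|=|v||x|^\kappa$. \done

\head{Proof of the Theorem.} For a point $z$ with $x\ne0$, let
$t_0(z)\in(0,\infty]$ be the time at which its noiseless orbit reaches the SDP.
We prove the following by induction on $n$: if the starting points converge to
$z$ and $T<t_0(z)+nt_1$, then the solution converges in law on $[0,T]$ to the
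kicked process started at $z$. For $n=0$ the orbit stays away from $x=0$, and
Gronwall's inequality suffices.

Assume the statement for $n$, and let $t_0(z)\le T<t_0(z)+(n+1)t_1$. Let $v_*$ be
the value of $v$ on arrival at the SDP, and choose $T'$ with
$T-t_0(z)<T'<(n+1)t_1$. Every point of the compact set
\[
\mathcal K_d=\{|x|=d,\ xv>0,\ |u|\le|v|\le1/d\}
\]
has $t_0\ge t_1$. So for fixed $d$, convergence on $[0,T']$ holds uniformly over
starting points in $\mathcal K_d$. Also, for fixed small $d$, the noiseless orbit
from $z$ first meets $|x|=d$ transversally, and the case $n=0$ gives convergence
of the path up to that meeting. Let $d\to0$ so slowly that the errors in both
statements still tend to zero and $d/\xi\to\infty$.

The path now consists of three pieces. The first converges to the noiseless
orbit on $[0,t_0(z)]$, and ends at $|x|=d$ with $v\to v_*$ in probability. The
second is the passage of Lemma~4, whose duration and size vanish. With
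probability tending to one it ends in $\mathcal K_d$, and its final $v$ converges
in law to $\Theta v_*$. By the strong Markov property, the conditional law of the
third piece on $[0,T']$ is asymptotically that of a kicked process started at this
endpoint, with new independent multipliers. By continuity in the initial point,
the third piece converges in law to the kicked process leaving the SDP with
$v=\Theta v_*$. Joining the pieces proves the statement for $n+1$. \done

We can now give the distribution of the circles. For $\kappa=1/2$ and $f=-x/2$ we
have $\hat f=-u/4$, so the kicked process is the oscillator (\ref{eq:osc}). The
signed radius is
\[
r=\frac{x^2+y^2}{2x}=\tfrac12\sgn(u)\bigl(v^2+\tfrac14u^2\bigr),
\]
and every circle takes time $2\pi$. The regime is set by the largest of the three
lengths $\epsilon_1^{4/3}$, $\epsilon_2^4$ and $\eta$. The Theorem gives
\begin{equation}\label{eq:radii}
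r_{n+1}=
\begin{cases}
-\Ca_n^2\,r_n, & \epsilon_1^{4/3}\gg\epsilon_2^4,\ \eta,\\
\phantom{-}\Mc_n^2\,r_n, & \epsilon_2^4\gg\epsilon_1^{4/3},\ \eta,\\
-r_n, & \eta\gg\epsilon_1^{4/3},\ \epsilon_2^4,
\end{cases}
\end{equation}
with independent multipliers. The three limits are distinct, so these scales are
sharp. In particular the two random laws exchange at
$\epsilon_1\asymp\epsilon_2^3$. For isotropic noise and a negligible cutoff, the
probability that $|r_{n+1}|$ lies in $[r,r+\Delta r]$, given $r_n$, is
\begin{equation}\label{eq:final}
P(r,\Delta r)=\frac2\pi\left[\arctan\sqrt{\frac{r+\Delta r}{|r_n|}}
-\arctan\sqrt{\frac{r}{|r_n|}}\,\right].
\end{equation}

\paragraph*{Discussion}

Equation~(\ref{eq:final}) replaces Eq.~(\ref{eq:dixonlaw}). Its scale is the
incoming radius, where the earlier formula had a microscopic length. The
probability of a radius larger than $r$ decays as $r^{-1/2}$, whereas
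Eq.~(\ref{eq:dixonlaw}) gives $r^{-1}$ for every $\delta$. Isotropic noise does
not produce a uniform exit angle, because the inner region is far from a disk: it
has width $\epsilon^{4/3}$ and height $\epsilon^{2/3}$, and only the noise in $x$
matters there.

The long-time behavior of the limit process is also explicit. For isotropic
noise, $\log|r_n|$ is a symmetric random walk whose steps have characteristic
function $1/\cosh\pi\lambda$ and variance $\pi^2$. Given $r_0$, the correlation
between $\log|r_n|$ and $\log|r_{n+1}|$ is $\sqrt{n/(n+1)}$, and the radii have no
stationary probability distribution. When velocity noise dominates, the identity
$\E\Mc^p=1/[2\cos(\pi(1+p)/3)]$, valid for $-5/2<p<1/2$, gives
$\E\log\Mc=\pi/\sqrt3$. Then $n^{-1}\log|r_n|\to2\pi/\sqrt3$ almost surely, so a
noise of vanishing strength drives exponential growth.

This growth can overcome a finite friction. With $\kappa=1/2$, $f=-x/2-\gamma y$
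and $0<\gamma<1$, each loop multiplies $|v|$ by
$\exp(-\pi\gamma/\sqrt{1-\gamma^2})$. In regime (V) the amplitudes therefore grow
exponentially for $\gamma<1/2$ and decay exponentially for $\gamma>1/2$. In regime
(P) they decay for every such $\gamma$.

We have not treated the boundaries between regimes, where two of the lengths are
comparable, nor cutoffs which are not odd. The neutron star model which motivated
the subject~\cite{cummings,seiler} has a singularity of a different type, and the
Theorem does not apply to it. For a signal which is suspected to pass through an
SDP of the present type, Eq.~(\ref{eq:radii}) offers a test that needs no estimate
of the noise level: the ratios of successive amplitudes should be independent and
follow one of the laws found here.

\begin{thebibliography}{99}
\bibitem{dixon93} D. D. Dixon, Non-deterministic chaos,
arXiv:chao-dyn/9307020 (1993).
\bibitem{dixon94} D. D. Dixon, Non-deterministic chaos,
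arXiv:chao-dyn/9408001 (1994).
\bibitem{bafico} R. Bafico and P. Baldi, Small random perturbations of Peano
phenomena, Stochastics {\bf 6}, 279 (1982).
\bibitem{delarue} F. Delarue and F. Flandoli, The transition point in the zero
noise limit for a 1D Peano example, Discrete Contin. Dyn. Syst. {\bf 34}, 4071
(2014).
\bibitem{pilipenko} A. Pilipenko and F. N. Proske, Small noise perturbations in
multidimensional case, arXiv:2106.09935.
\bibitem{drivas} T. D. Drivas, A. A. Mailybaev, and A. Raibekas, Statistical
determinism in non-Lipschitz dynamical systems, arXiv:2004.03075.
\bibitem{grotto} F. Grotto and M. Viviani, Spontaneous stochasticity in
three-vortex collapse, arXiv:2612.18314.
\bibitem{mckean} H. P. McKean, Jr., A winding problem for a resonator driven by a
white noise, J. Math. Kyoto Univ. {\bf 2}, 227 (1963).
\bibitem{jacob} E. Jacob, Langevin process reflected on a partially elastic
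boundary I, arXiv:1004.1953.
\bibitem{biane} P. Biane and M. Yor, Valeurs principales associ\'ees aux temps
locaux browniens, Bull. Sci. Math. {\bf 111}, 23 (1987).
\bibitem{fitz} P. J. Fitzsimmons and R. K. Getoor, On the distribution of the
Hilbert transform of the local time of a symmetric L\'evy process, Ann. Probab.
{\bf 20}, 1484 (1992).
\bibitem{bertoin} J. Bertoin, On the Hilbert transform of the local times of a
L\'evy process, Bull. Sci. Math. {\bf 119}, 147 (1995).
\bibitem{cummings} F. W. Cummings, D. D. Dixon, and P. E. Kaus, Dynamical model of
the magnetic field of neutron stars, Astrophys. J. {\bf 386}, 215 (1992).
\bibitem{seiler} W. M. Seiler and M. Sei\ss, No chaos in Dixon's system,
arXiv:2002.06593.
\end{thebibliography}

\end{document}
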